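\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\re{{\mathbb R}}
\def\ze{{\mathbb Z}}
\def\PP{{\mathcal P}}
\def\VR{{\rm VR}}
\def\CC{\check{\rm C}}
\def\supp{{\rm supp}\,}

\begin{document}
\title[Hausmann and Latschev theorems]{Hausmann and Latschev theorems for optimal transport thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact subset of Euclidean space with reach $\tau>0$, and let $2\le p<\infty$. We prove that the $p$-Vietoris--Rips and $p$-\v Cech thickenings of $X$ are homotopy equivalent to $X$ at all scales $r\le\sqrt2\,\tau$. The constant is optimal. We also prove that the analogue of Latschev's reconstruction theorem holds for these thickenings when $p>1$ and fails when $p=1$. This answers two questions of Adams, M\'emoli, Moy and Wang. For the geodesic circle and $p=2$ we find the homotopy types at all scales.
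\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a compact metric space and let $\PP(X)$ be the space of Borel probability measures on $X$, with the weak topology. For $1\le p<\infty$ and $\alpha,\beta\in\PP(X)$ put
\begin{equation}
F_\alpha(x)=\int d(x,y)^p\,d\alpha(y),\qquad E(\alpha,\beta)=\int F_\alpha\,d\beta .
\end{equation}
The {\it $p$-Vietoris--Rips} and {\it $p$-\v Cech thickenings} of $X$ at scale $r>0$ are
$$\VR_p(X;r)=\{\alpha: E(\alpha,\alpha)<r^p\},\qquad \CC_p(X;r)=\{\alpha:\min_X F_\alpha<r^p\}.$$
Both contain $X$ as the set of Dirac measures. They were introduced by Henry Adams, Facundo M\'emoli, Michael Moy and Qingsong Wang in \cite{AMMW} as relaxations of the Vietoris--Rips and \v Cech complexes, which correspond to $p=\infty$.

Two classical theorems justify the use of these complexes to recover a space from data. Jean-Claude Hausmann \cite{Hausmann} proved that the Vietoris--Rips complex of a closed Riemannian manifold at a small scale has the homotopy type of the manifold. Janko Latschev \cite{Latschev} proved the same for the complex of any metric space which is close enough to the manifold in the Gromov--Hausdorff distance; see \cite{Majhi} for a quantitative version. For thickenings with $p=\infty$, Hausmann's theorem is due to Micha{\l} Adamaszek, Adams and Florian Frick \cite{AAF}, and to Adams and Joshua Mirth \cite{AM} for sets of positive reach.

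Much less is known for finite $p$. It is proved in \cite{AMMW} that the persistent homology is stable, but this does not determine the homotopy type at a given scale. The only theorem of Hausmann type we know of is \cite[Theorem C]{AMMW}, for $p=2$ and the Euclidean distance, where $F_\alpha$ is a quadratic polynomial. In their concluding section the authors ask whether it has an analogue for $p\in(2,\infty)$, and whether theorems of Latschev type hold. One difficulty is that at every scale the thickenings contain measures of full support, so a center of mass is not directly available. For example, on a round sphere with its geodesic distance, $(1-t)\delta_x+t\delta_{-x}$ has several Fr\'echet means however small $t>0$ is.

In this article we answer both questions. Recall that $X\subset\re^N$ has reach at least $\tau$ if every point at distance less than $\tau$ from $X$ has a unique nearest point in $X$.

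\begin{Theorem}\label{reach}
Let $X\subset\re^N$ be a compact set of reach at least $\tau>0$, with the Euclidean distance. If $2\le p<\infty$ and $0<r\le\sqrt2\,\tau$, then the inclusions of $X$ in $\VR_p(X;r)$ and $\CC_p(X;r)$ are homotopy equivalences. For each such $p$, $\sqrt2$ is the largest constant valid in all dimensions. For $1<p<2$ the conclusion holds when $r\le\sqrt{2/3}\,\tau$.
\end{Theorem}

For a closed connected Riemannian manifold $M$ with sectional curvature at most $\kappa>0$, let $\rho=\min\{{\rm inj}(M),\pi/\sqrt\kappa\}$. We always give $M$ its geodesic distance.

\begin{Theorem}\label{haus}
If $1\le p<\infty$ and $0<r\le\rho/30$, then $M$ is a strong deformation retract of $\VR_p(M;r)$ and of $\CC_p(M;r)$.
\end{Theorem}

The answer to the second question depends on $p$:

\begin{Theorem}\label{lat}
For each $p\in(1,\infty)$ there exists $\varepsilon>0$, depending only on $p$, with the following property. Let $X$ be either a manifold $M$ as above or a compact Euclidean set of reach at least $\rho>0$. Let $0<r\le\varepsilon\rho$, and let $Y$ be a compact metric space with $d_{GH}(X,Y)<\varepsilon r$. Then $\VR_p(Y;r)$ and $\CC_p(Y;r)$ are homotopy equivalent to $X$.
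\end{Theorem}

\begin{Theorem}\label{fail}
Let $\dim M\ge2$ and $0<r\le\rho/100$. There are arbitrarily dense finite sets $Y\subset M$ for which $\VR_1(Y;r)$ and $\CC_1(Y;r)$ have larger first Betti number than $M$.
\end{Theorem}

The method also applies at large scales. Adamaszek and Adams \cite{AA} showed that the Vietoris--Rips and \v Cech complexes of the circle run through all the odd spheres, and Moy \cite{Moy} proved this for the Vietoris--Rips thickening with $p=\infty$. For $p=2$ and the Euclidean distance there is only one change of homotopy type \cite{AMMW}. With the geodesic distance all the odd spheres appear again:

\begin{Theorem}\label{circle}
Let $S^1=\re/\ze$ have the geodesic distance, and let $v_n=(1-n^{-2})/12$. For $k\ge1$,
\begin{align*}
\VR_2(S^1;r)&\simeq S^{2k-1}\quad\hbox{if } v_{2k-1}<r^2\le v_{2k+1},\\
\CC_2(S^1;r)&\simeq S^{2k-1}\quad\hbox{if } v_k<r^2\le v_{k+1}.
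\end{align*}
Both spaces are contractible if $r^2\ge1/12$.
\end{Theorem}

Theorem \ref{reach} will be proved by critical point theory. In Section 2 we show that the homotopy type can change only at the energies of certain equilibria. We move measures along straight segments, as in the algorithm of Marguerite Frank and Philip Wolfe \cite{FW}; a Morse theory in Wasserstein space was considered by Mirth \cite{Mirth}. Section 3 gives a sharp lower bound for the energy of a nontrivial equilibrium. In Sections 4 and 5 we cut off a concentrated measure and take the center of mass of Karsten Grove and Hermann Karcher \cite{GK}. This way of extending the center of mass appears in the work of Jimmy Petean \cite[Section 5]{Petean}. Here we also need a cut-off which stays inside the thickening, and a strict Jensen inequality. The last three sections contain the proofs of Theorems \ref{lat}, \ref{fail} and \ref{circle}.

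\section{Preliminaries}

\subsection{The thickenings as sublevel sets}

We assume that $X$ has more than one point. We write $B(x,R)$ for closed balls, and fix $\lambda\in\PP(X)$ of full support. The map $\alpha\mapsto F_\alpha$ is continuous for the uniform norm, and $E$ is continuous and symmetric. Since $\min F_\alpha\le E(\alpha,\alpha)$, we have $\VR_p(X;r)\subset\CC_p(X;r)$.

Call $x$ a {\it witness} for $\alpha$ if $F_\alpha(x)<r^p$. We will often use two consequences of linearity. The segment between two measures with a common witness lies in $\CC_p(X;r)$. And on a product of two segments, $E$ is bounded by the largest of its values at the four corners.

By Dugundji's theorem, open subsets of $\PP(X)$ and $\PP(X)^2$ are absolute neighborhood retracts (ANRs). So they have the homotopy type of CW complexes, and weak equivalences between them are homotopy equivalences.

To treat both thickenings together, let $Q$ be $\PP(X)^2$ in the \v Cech case and the diagonal of $\PP(X)^2$ in the Vietoris--Rips case. Let
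$$Q^s=\{z\in Q:E(z)<s\}.$$
For $s>\min F_\alpha$ let $b(\alpha,s)$ be the probability measure proportional to $(s-F_\alpha)^+\lambda$. It depends continuously on $(\alpha,s)$, and $E(\alpha,b(\alpha,s))<s$.

\begin{Lemma}\label{proj}
The first projection is a homotopy equivalence from $Q^{r^p}$ to the corresponding thickening at scale $r$.
\end{Lemma}

\begin{proof}
In the Vietoris--Rips case it is a homeomorphism. In the \v Cech case it has convex fibers and the section $\alpha\mapsto(\alpha,b(\alpha,r^p))$.
\end{proof}

\subsection{Equilibria and a deformation lemma}

For $z=(\alpha,\beta)\in Q$ let
$$\Gamma(z)=2E(z)-\min F_\alpha-\min F_\beta .$$
This function is continuous and nonnegative. We call $z$ an {\it equilibrium}, and $E(z)$ a {\it critical value}, if $\Gamma(z)=0$. In that case $F_\beta=\min F_\beta=E(z)$ on $\supp\alpha$, and $F_\alpha=\min F_\alpha=E(z)$ on $\supp\beta$. Let $K=2\,{\rm diam}(X)^p$.

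\begin{Lemma}\label{step}
Let $\eta>0$ and $t(z)=(\Gamma(z)-2\eta)^+/(2K)$. There is a continuous map $z\mapsto z^*$ of $Q$ to itself such that the homotopy
$$f_\sigma(z)=(1-\sigma t(z))\,z+\sigma t(z)\,z^*,\qquad 0\le\sigma\le1,$$
satisfies $E(f_\sigma(z))\le E(z)-\sigma K\,t(z)^2$.
\end{Lemma}

\begin{proof}
Note that $t\le1/2$. Let
$$z^*=\big(b(\beta,\min F_\beta+\eta),\ b(\alpha,\min F_\alpha+\eta)\big).$$
This map preserves the diagonal. By bilinearity, for $u\in[0,1]$,
$$E((1-u)z+uz^*)\le E(z)-u(\Gamma(z)-2\eta)+Ku^2 .$$
Now take $u=\sigma t(z)$.
\end{proof}

\begin{Corollary}\label{defo}
Let $0<s<s'$. If $[s,s']$ contains no critical value, then $Q^{s'}$ can be deformed into $Q^s$ by a homotopy which preserves all sublevel sets and fixes all equilibria. If $[s,s')$ contains no critical value, then the inclusion $Q^s\subset Q^{s'}$ is a homotopy equivalence.
\end{Corollary}

\begin{proof}
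In the first case there is $\eta>0$ with $\Gamma\ge3\eta$ on the compact set $\{s\le E\le s'\}$. On this set $f_1$ lowers $E$ by at least $\eta^2/(4K)$, so it is enough to repeat the homotopy a finite number of times. In the second case it follows that $Q^s\subset Q^{s''}$ is a homotopy equivalence for all $s''\in(s,s')$. Each compact subset of $Q^{s'}$ lies in one of these sets, so $Q^s\subset Q^{s'}$ is a weak equivalence.
\end{proof}

\section{Equilibria in sets of positive reach and the proof of Theorem \ref{reach}}

Let $X\subset\re^N$ be compact with reach at least $\tau$. We use two results of Herbert Federer \cite[Theorems 4.8 and 4.18]{Federer}. The nearest point projection $\Pi$ is continuous on $\{{\rm dist}(\cdot,X)<\tau\}$, so $X$ is an ANR. And for $x,y\in X$, the distance from $y-x$ to the tangent cone of $X$ at $x$ is at most $|y-x|^2/(2\tau)$.

Suppose that $x$ minimizes over $X$ a function $F\in C^1(\re^N)$, and let $G=-\nabla F(x)$. Then $\langle G,\cdot\rangle\le0$ on the tangent cone at $x$, and therefore
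\begin{equation}\label{fed}
\langle G,y-x\rangle\le\frac{|G|\,|y-x|^2}{2\tau}\qquad\hbox{for all } y\in X.
\end{equation}
We denote by $m_\alpha\in\re^N$ the mean of $\alpha$, and put $V_\alpha=\int|x-m_\alpha|^2d\alpha(x)$.

\begin{Proposition}\label{bound}
Let $p>1$ and let $(\alpha,\beta)$ be an equilibrium with $E(\alpha,\beta)>0$. Then
$$\iint|x-y|^2\,d\alpha(x)\,d\beta(y)\ge2\tau^2 .$$
\end{Proposition}

\begin{proof}
Write $e=E(\alpha,\beta)$, and let
$$G(x)=-\frac1p\nabla F_\beta(x)=\int|y-x|^{p-2}(y-x)\,d\beta(y).$$
Define $H=-\frac1p\nabla F_\alpha$ in the same way. If $x\in\supp\alpha$, then (\ref{fed}) holds for $G(x)$. Multiplying it by $|y-x|^{p-2}$ and integrating with respect to $\beta$ gives $|G(x)|^2\le|G(x)|\,e/(2\tau)$. Hence $|G(x)|\le e/(2\tau)$, and a second use of (\ref{fed}) gives
$$\langle G(x),w-x\rangle\le\frac{e}{4\tau^2}|w-x|^2\qquad\hbox{for all } w\in X.$$
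The same inequality holds for $H$ at the points of $\supp\beta$. On the other hand,
$$\int\langle G(x),w-x\rangle\,d\alpha(x)+\int\langle H(y),w-y\rangle\,d\beta(y)=\iint|x-y|^p\,d\alpha\,d\beta=e.$$
Since $e>0$, we obtain for every $w\in X$
$$4\tau^2\le\int|w-x|^2d\alpha(x)+\int|w-y|^2d\beta(y).$$
Let $I$ be the integral in the statement, so that $I=V_\alpha+V_\beta+|m_\alpha-m_\beta|^2$. We may assume $V_\alpha\le V_\beta$. Integrating in $w$ with respect to $\alpha$ gives $4\tau^2\le2V_\alpha+I\le2I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reach}]
Let $(\alpha,\beta)$ be an equilibrium with $E(\alpha,\beta)=v^p>0$. If $p\ge2$, the proposition and H\"older's inequality give $v^2\ge2\tau^2$. If $1<p<2$, then for $x\in\supp\alpha$ and $y\in\supp\beta$ Jensen's inequality gives
$$|x-y|\le|x-m_\beta|+|m_\beta-m_\alpha|+|m_\alpha-y|\le3v.$$
So $2\tau^2\le(3v)^{2-p}v^p\le3v^2$. In both cases there is no critical value in $(0,r^p)$.

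The set $\{E=0\}$ consists of the equilibria $(\delta_x,\delta_x)$, and we identify it with $X$. Fix $s'\in(0,r^p)$. For $(\alpha,\beta)$ near $X$ let $c=\Pi(m_\alpha)$, and consider the segment from $(\alpha,\beta)$ to $(\delta_c,\delta_c)$. It depends continuously on $(\alpha,\beta)$ and is constant at the points of $X$. By compactness there is $s\in(0,s')$ such that this segment is defined and lies in $Q^{s'}$ for all $(\alpha,\beta)\in Q^s$. Together with Corollary \ref{defo}, this shows that $X$ is a strong deformation retract of $Q^{s'}$. Letting $s'$ tend to $r^p$, we see that $X\subset Q^{r^p}$ is a weak equivalence of ANRs. Now apply Lemma \ref{proj}.

To see that $\sqrt2$ is optimal, let $X$ be the unit sphere $S^n\subset\re^{n+1}$, which has reach $1$. Let $\lambda$ be the uniform measure. Then $F_\lambda$ is a constant $I_{n,p}$, and $\min F_\alpha\le E(\alpha,\lambda)=I_{n,p}$ for every $\alpha$. So no critical value exceeds $I_{n,p}$. By Corollary \ref{defo}, if $r^p>I_{n,p}$ then $Q^{r^p}$ is homotopy equivalent to the convex set $Q$. Finally, $I_{n,p}\to2^{p/2}$ as $n\to\infty$, because $\int\langle x,y\rangle^2d\lambda(y)=1/(n+1)$.
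\end{proof}

The same argument settles some cases of the problem, also posed in \cite{AMMW}, of finding the homotopy types for spheres when $p\ne2$:

\begin{Corollary}
Let $2\le p\le4$ and give $S^n$ the Euclidean distance. Then $\VR_p(S^n;r)$ is homotopy equivalent to $S^n$ if $r^p\le I_{n,p}$, and is contractible otherwise.
\end{Corollary}

\begin{proof}
It remains to exclude critical values in $(0,I_{n,p})$. If $(\alpha,\alpha)$ is an equilibrium of positive energy, Proposition \ref{bound} says that $2-2|m_\alpha|^2\ge2$, so $m_\alpha=0$. The binomial series of $(2-2t)^{p/2}$ converges uniformly on $[-1,1]$, and its coefficients of degree at least $2$ are nonnegative. The kernels $\langle x,y\rangle^j$ are positive semidefinite. Hence $E(\alpha,\alpha)-I_{n,p}=E(\alpha-\lambda,\alpha-\lambda)\ge0$.
\end{proof}

\section{Concentration for measures in $\CC_p(X;r)$}

In this section $X$ is any compact metric space and $p\ge1$. Let $D_\alpha(y)=\int d(y,w)\,d\alpha(w)$, so that $D_\alpha^p\le F_\alpha$. Let $\chi:\re\to[0,1]$ be continuous, equal to $1$ on $(-\infty,3r]$ and to $0$ on $[4r,\infty)$. For $\alpha\in\CC_p(X;r)$ define
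$$\alpha'=\frac{(\chi\circ D_\alpha)\,\alpha}{\int\chi\circ D_\alpha\,d\alpha}.$$
Note that $\alpha'=\alpha$ if $\supp\alpha$ has diameter at most $3r$.

\begin{Lemma}\label{cut}
The map $\alpha\mapsto\alpha'$ is well defined and continuous. If $x$ is a witness for $\alpha$, then $x$ is a witness for $\alpha'$ and $\supp\alpha'\subset B(x,5r)$. If $\alpha\in\VR_p(X;r)$, then the segment from $\alpha$ to $\alpha'$ lies in $\VR_p(X;r)$.
\end{Lemma}

\begin{proof}
Let $x$ be a witness. For every $y$ we have $|D_\alpha(y)-d(x,y)|\le D_\alpha(x)<r$. So $\chi\circ D_\alpha$ vanishes outside $B(x,5r)$, and it equals $1$ on $B(x,2r)$, a set of mass at least $1/2$. This proves the first assertion and the one about the support.

If $\alpha\ne\alpha'$, then $\alpha=(1-t)\alpha'+t\alpha''$, where $0<t<1$ and $\alpha''$ is a probability measure supported in
$$\{D_\alpha\ge3r\}\subset\{d(x,\cdot)\ge2r\}.$$
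Therefore, if $f\ge r^p$ on $\supp\alpha''$ and $\int f\,d\alpha<r^p$, then $\int f\,d\alpha'<r^p$. We use this three times. With $f=d(x,\cdot)^p$ it shows that $x$ is a witness for $\alpha'$. Suppose now that $E(\alpha,\alpha)<r^p$. With $f=F_\alpha$ it gives $E(\alpha,\alpha')<r^p$. On $\supp\alpha''$ we have $D_{\alpha'}\ge d(x,\cdot)-D_{\alpha'}(x)\ge r$. So we may also take $f=F_{\alpha'}$, which gives $E(\alpha',\alpha')<r^p$.
\end{proof}

\section{Center of mass and the proof of Theorem \ref{haus}}

Let $B$ be a closed ball of radius $R\le\rho/6$ in $M$. It is strongly convex. If $\mu$ is a probability measure supported in $B$, then $\int d(\cdot,w)^2d\mu(w)$ has a unique minimum point $c={\bf cm}(\mu)$ in $M$. This point lies in $B$ and satisfies
\begin{equation}\label{cm}
\int\exp_c^{-1}(w)\,d\mu(w)=0;
\end{equation}
see \cite{GK,Karcher} and \cite[Theorem 2.1]{Afsari}. By uniqueness, ${\bf cm}$ is continuous. All this also holds for any ball in $\re^N$, with ${\bf cm}(\mu)=m_\mu$. The next lemma covers both cases.

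\begin{Lemma}\label{jensen}
Let $q=\max\{p,2\}$. There is $\gamma=\gamma(p)\ge0$, positive if $p>1$, such that for all $\mu$ supported in $B$ and all $y\in B$,
$$F_\mu(y)\ge d(y,c)^p+\gamma R^{p-q}F_\mu(c)^{q/p}.$$
\end{Lemma}

\begin{proof}
Let $u=d(y,\cdot)$. On $B$ we have $\sqrt\kappa\,u\le\pi/3$. On $B\setminus\{y\}$, the Hessian comparison theorem bounds the Hessian of $u$ from below by $\sqrt\kappa\cot(\sqrt\kappa u)\ge1/(2u)$ in the directions orthogonal to $\nabla u$. Hence
$${\rm Hess}\,u^p\ge\theta u^{p-2},\qquad\theta=p\min\{p-1,1/2\}.$$
This also holds in $\re^N$.

Let $w\in B$ and let $\sigma:[0,L]\to B$ be the unit speed segment from $c$ to $w$. Let $\xi=\nabla u^p(c)$, or $\xi=0$ if $y=c$. Taylor's formula gives
$$u(w)^p\ge u(c)^p+\langle\xi,\exp_c^{-1}(w)\rangle+\theta\int_0^L(L-t)\,u(\sigma(t))^{p-2}dt,$$
with the last term omitted if $p=1$. This remains true when $\sigma$ passes through $y$, because then $u(\sigma(t))=|t-t_0|$.

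If $1<p\le2$, the integral is at least $\frac12(2R)^{p-2}L^2$. If $p>2$, note that the set of $t$ with $u(\sigma(t))<L/8$ has diameter at most $L/4$. So the integrand is at least $(L/2)(L/8)^{p-2}$ on a subset of $[0,L/2]$ of measure $L/4$, and the integral is at least $8^{1-p}L^p$. In both cases the last term is at least $\gamma R^{p-q}L^q$. Integrate in $w$ with respect to $\mu$, and use (\ref{cm}) and H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{haus}]
Let $\alpha$ belong to one of the thickenings, and let $x$ be a witness. By Lemma \ref{cut}, $\alpha'$ is supported in $B(x,5r)$, and $5r\le\rho/6$. So $c={\bf cm}(\alpha')$ is defined and depends continuously on $\alpha$. Move linearly from $\alpha$ to $\alpha'$, and then from $\alpha'$ to $\delta_c$. This homotopy fixes the Dirac measures, and its first half stays in the thickening by Lemma \ref{cut}.

By Lemma \ref{jensen}, $d(y,c)^p\le F_{\alpha'}(y)$ on $B(x,5r)$. Taking $y=x$ shows that $x$ is a witness for $\delta_c$. Integrating with respect to $\alpha'$ shows that $E(\alpha',\delta_c)\le E(\alpha',\alpha')$. So in both cases the second half also stays in the thickening.
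\end{proof}

\section{The maps ${\bf i}$ and ${\bf c}$ and the proof of Theorem \ref{lat}}

Let $X$, $Y$ and $r$ be as in Theorem \ref{lat}. For the moment we allow any $p\ge1$ and any $\varepsilon\le1/100$. Put $h=\varepsilon r$, and let $T$ be $\VR_p(Y;r)$ or $\CC_p(Y;r)$. In the Riemannian case let $A=X$ and let $\Pi$ be the identity. In the Euclidean case let $A=\re^N$ and let $\Pi$ be the nearest point projection.

Choose a metric on $X\sqcup Y$, extending the given ones, for which the Hausdorff distance is less than $h$. Extend it to $A\sqcup Y$ by gluing along $X$. As in \cite{AMMW}, we transfer measures continuously between the two spaces. Fix a measure $\lambda_Y\in\PP(Y)$ of full support. For $x\in X$ let ${\bf i}(x)\in\PP(Y)$ be proportional to $(h-d(x,\cdot))^+\lambda_Y$. Its support has diameter at most $2h<r$, so we obtain a continuous map ${\bf i}:X\to T$.

Define ${\bf j}:Y\to\PP(X)$ in the same way, and let $J\alpha=\int{\bf j}(y)\,d\alpha(y)$. The continuous map $J$ moves mass a distance at most $h$. By Minkowski's inequality, replacing $\alpha$ by $J\alpha$ in one argument of $E$ changes $E^{1/p}$ by at most $h$.

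Let $\alpha\in T$. Choose a witness $y_0\in Y$ and a point $x_0\in X$ with $d(x_0,y_0)<h$. The measure $\mu=J\alpha'$ is supported in $B(x_0,6r)$, and $6r\le\rho/6$. So we can define a continuous map ${\bf c}:T\to X$ by
$${\bf c}(\alpha)=\Pi(c),\qquad c={\bf cm}(\mu)\in A .$$
We claim that $d(c,\Pi(c))\le36h$. Only the Euclidean case needs a proof. There $|c-\Pi(c)|^2\le V_\mu\le36r^2$. Apply (\ref{fed}) at the point $\Pi(c)$ with $G=c-\Pi(c)$, and integrate with respect to $\mu$. This gives
$$|c-\Pi(c)|\le\frac{V_\mu+|c-\Pi(c)|^2}{2\rho}\le\frac{36r^2}{\rho}\le36h .$$

\begin{Lemma}\label{ci}
For every $p\ge1$, ${\bf c}\circ{\bf i}$ is homotopic to the identity of $X$.
\end{Lemma}

\begin{proof}
We have ${\bf i}(x)'={\bf i}(x)$, and $J{\bf i}(x)$ is supported in $B(x,2h)$. Its center of mass lies in the same ball of $A$. Join it to $x$ by the minimizing segment, and apply $\Pi$.
\end{proof}

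\begin{proof}[Proof of Theorem \ref{lat}]
Let $p>1$ and $\gamma_1=6^{p-q}2^{-q}\gamma>0$. Choose $\varepsilon\le1/100$ so small that
\begin{equation}\label{eps}
(1+2\varepsilon)^p-\gamma_1<(1-38\varepsilon)^p .
\end{equation}
With the notation above, let $\beta={\bf i}({\bf c}(\alpha))$. Its support lies in $B(c,37h)$ and has diameter at most $2h$. By Lemmas \ref{cut} and \ref{ci}, it is enough to show that the segment from $\alpha'$ to $\beta$ lies in $T$. Let $v=F_\mu(c)^{1/p}$. By Minkowski's inequality,
\begin{equation}\label{mink}
F_{\alpha'}\le(v+38h)^p\quad\hbox{on }\supp\beta .
\end{equation}

If $v<r/2$, then (\ref{mink}) shows that every point of $\supp\beta$ is a witness for both $\alpha'$ and $\beta$. In particular $E(\alpha',\beta)<r^p$. This gives the claim for both thickenings.

If $v\ge r/2$, then Lemma \ref{jensen} with $R=6r$ gives
\begin{equation}\label{gain}
d(y,c)^p\le F_\mu(y)-\gamma_1r^p\qquad\hbox{for } y\in B(x_0,6r)\subset A.
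\end{equation}
In the Vietoris--Rips case $E(\mu,\mu)\le(r+2h)^p$. Integrating (\ref{gain}) with respect to $\mu$ and using (\ref{eps}), we get $v<r-38h$. Then $E(\alpha',\beta)<r^p$ by (\ref{mink}).

In the \v Cech case $F_\mu(x_0)\le(r+2h)^p$. So (\ref{gain}) and (\ref{eps}) give $d(x_0,c)<r-38h$. Every point of $\supp\beta$ is then at distance less than $r$ from $y_0$, and $y_0$ is a common witness for $\alpha'$ and $\beta$.
\end{proof}

\section{The case $p=1$ and the proof of Theorem \ref{fail}}

Take $a,b_0\in M$ at distance $2r$, and let $\sigma$ be the unique minimizing segment between them. Since $\dim M\ge2$, for any $\delta\in(0,r/100)$ there is a finite set $Y_0\subset M\setminus\sigma$ which is $\delta$-dense in $M$. There exists $\eta\in(0,r]$ such that $d(a,y)+d(y,b_0)\ge2r+\eta$ on $Y_0$. Put
$$u_0=\frac{\eta}{8r},\qquad \ell=2r-\frac{u_0\eta}{2}.$$
Let $b\in\sigma$ be the point at distance $\ell$ from $a$, and let $Y=Y_0\cup\{a,b\}$. Then
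\begin{equation}\label{strict}
d(a,y)+d(y,b)\ge\ell+\eta\qquad\hbox{for } y\in Y_0 .
\end{equation}
Let $T$ be $\VR_1(Y;r)$ or $\CC_1(Y;r)$. For $\alpha\in\PP(Y)$ let $u(\alpha)=\alpha(Y_0)$ and $L(\alpha)=F_\alpha(a)-F_\alpha(b)$.

\begin{Lemma}
If $u(\alpha)=u_0$ and $L(\alpha)=0$, then $\min_Y F_\alpha>r$.
\end{Lemma}

\begin{proof}
By (\ref{strict}), $F_\alpha(a)=F_\alpha(b)\ge(\ell+u_0\eta)/2>r$. Since $|d(a,\cdot)-d(b,\cdot)|\le\ell$ and $L(\alpha)=0$, the masses of $a$ and $b$ differ by at most $u_0$. So both are at least $1/2-u_0$. We have $2r+15\eta/16\le\ell+\eta\le3r$. Thus for $y\in Y_0$,
$$F_\alpha(y)\ge(1/2-u_0)(\ell+\eta)\ge r+\frac{15\eta}{32}-\frac{3\eta}8>r.\qedhere$$
\end{proof}

By compactness there is $L_0\in(0,\ell/2)$ such that $|L|>L_0$ on $T\cap\{u=u_0\}$. Define a map $\Theta$ from $T$ to the unit circle by $\Theta=\exp(\pi iL/L_0)$ on $\{u\le u_0,\ |L|\le L_0\}$, and $\Theta=-1$ elsewhere. It is continuous, because $|L|=L_0$ on the boundary of that set in $T$.

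Let $m\in Y_0$ be within $\delta$ of the midpoint of $\sigma$. The distances between $a$, $b$ and $m$ are less than $2r$. So the three segments joining $\delta_a$, $\delta_b$ and $\delta_m$ form a loop $\omega$ in $\VR_1(Y;r)\subset T$. From $\delta_a$ to $\delta_b$ we have $u=0$, and $L$ increases linearly from $-\ell$ to $\ell$. On the other two sides $|L|\ge(1-2u)\ell$, so $\Theta=-1$ there. Hence $\Theta\circ\omega$ has degree $\pm1$, and $\omega$ is nonzero in $H_1(T;{\mathbb Q})$.

Now consider the map ${\bf c}:T\to M$ of Section 6, with $\varepsilon=1/100$ and all distances measured in $M$. By Lemma \ref{ci} it is surjective in homology. It sends $\omega$ into the contractible ball $B(a,3r)$, so it is not injective on $H_1(T;{\mathbb Q})$. This proves Theorem \ref{fail}. \qed

\section{The circle and the proof of Theorem \ref{circle}}

Let $X=\re/\ze$ and $p=2$. Let $\lambda$ be Lebesgue measure, and let $\tilde\beta$ denote the translate of $\beta$ by $1/2$. In the sense of distributions
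\begin{equation}\label{second}
F_\beta''=2(\lambda-\tilde\beta).
\end{equation}
This role of the antipodal measure is familiar from the study of means on the circle \cite{HH}. Expanding $d^2$ in a Fourier series gives
\begin{equation}\label{fourier}
E(\alpha,\beta)=\frac1{12}+\sum_{j\ne0}\frac{(-1)^j}{2\pi^2j^2}\,\hat\alpha(j)\,\overline{\hat\beta(j)} .
\end{equation}
For $n\ge1$ let $C_n$ be the set of pairs $(\alpha,\beta)$ in which $\alpha$ is uniform on $n$ equally spaced points and $\tilde\beta$ is uniform on the midpoints of the arcs between them. It is a circle. It lies in the diagonal if $n$ is odd, and misses the diagonal if $n$ is even.

\begin{Lemma}\label{class}
The equilibria in $\PP(X)^2$ are $(\lambda,\lambda)$, with energy $1/12$, and the points of the circles $C_n$, with energy $v_n$.
\end{Lemma}

\begin{proof}
On $C_n$, (\ref{second}) and $\int F_\beta\,d\lambda=1/12$ give
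\begin{equation}\label{train}
F_\beta=v_n+d(\cdot,\supp\alpha)^2 ,
\end{equation}
and the same with $\alpha$ and $\beta$ exchanged. So these pairs are equilibria, and so is $(\lambda,\lambda)$.

Conversely, let $(\alpha,\beta)$ be an equilibrium. Lift the measures to $\re$, and let $S=\supp\alpha$ and $S'=\supp\tilde\beta$. Since $F_\beta(x)-x^2$ is concave, $F_\beta$ is differentiable at its minimum points. If $a<a'$ belong to $S$, integrate (\ref{second}) against $1$ and $x$ over $(a,a')$. We find that $\tilde\beta$ has mass $a'-a$ in this interval, with mean $(a+a')/2$. The same holds with $\alpha$ and $\tilde\beta$ exchanged.

If $S=\re$, it follows that $\tilde\beta=\lambda$ and then that $\alpha=\lambda$. Otherwise consider a gap of $S$, that is, a component of its complement. It meets $S'$. It cannot contain two points of $S'$, since $\alpha$ would have mass between them. So it contains only its midpoint, whose mass is the length of the gap. This midpoint is the left end of a gap of $S'$, to which the same argument applies. Continuing to the right, the points of $S$ and $S'$ alternate at equal distances. By periodicity $(\alpha,\beta)$ belongs to some $C_n$.
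\end{proof}

Fix $n$ with $C=C_n\subset Q$, and write $v=v_n$. Let ${\mathcal N}\subset Q$ be the manifold of pairs of measures each supported on exactly $n$ points.

\begin{Lemma}\label{index}
The function $E|_{\mathcal N}$ is smooth near $C$, and $C$ is a nondegenerate critical circle. Its negative bundle is orientable, of rank $2n-2$ in the \v Cech case and $n-1$ in the Vietoris--Rips case.
\end{Lemma}

\begin{proof}
Let $G$ and $H$ be primitives of $\alpha-\lambda$ and $\tilde\beta-\lambda$. By (\ref{fourier}),
$$E=\frac1{12}+2\int GH-2\int G\int H .$$
After a rotation, we use the following coordinates near a point of $C$. The atoms of $\alpha$ are at $i/n+x_i$, and those of $\tilde\beta$ are at $(i+\frac12)/n+y_i$. Between the atoms $i$ and $i+1$ of $\alpha$ we have $G(t)=(i+\frac12)/n+a_i-t$. Between the atoms $i-1$ and $i$ of $\tilde\beta$ we have $H(t)=i/n+b_i-t$. The four sequences have period $n$, and we normalize the primitives by $\sum a_i=\sum b_i=0$.

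When $x=y=0$, the integral $\int GH$ equals a constant plus $\frac1{2n}\sum a_i(b_i+b_{i+1})$. Its derivatives with respect to $x_i$ and $y_i$ are
$$(1/n+a_i-a_{i-1})(x_i-b_i)\quad\hbox{and}\quad(1/n+b_{i+1}-b_i)(y_i-a_i).$$
To first order $\int G=-\bar x$ and $\int H=-\bar y$, where bars denote averages. Put $\xi_i=x_i-b_i$ and $\zeta_i=y_i-a_i$. Up to terms of order three,
\begin{align*}
E-v={}&\frac1n\sum\big[(\xi_i-\bar\xi)^2+(\zeta_i-\bar\zeta)^2\big]+(\bar\xi-\bar\zeta)^2\\
&-\frac1{2n}\sum\big[(a_i-b_i)^2+(a_i-b_{i+1})^2\big].
\end{align*}
The first line is a nonnegative form in $(\xi,\zeta)$ which vanishes only in the direction of rotation. The second is negative definite in $(a,b)$. For $n=2j+1$ the diagonal is given by $\zeta_i=\xi_{i-j}$ and $b_i=a_{i-j-1}$. This gives nondegeneracy and the ranks.

Going once around $C$ shifts the indices cyclically. In the \v Cech case the shift acts on two copies of the same space. In the other case it has odd order. So its determinant is $1$.
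\end{proof}

By the Morse--Bott lemma, $E=v-|w_-|^2+|w_+|^2$ in a tubular neighborhood of $C$ in ${\mathcal N}$. Let $D$ be the disc bundle $\{w_+=0\}$ in this neighborhood.

\begin{Lemma}\label{local}
There is a homotopy $g_t:Q\to Q$, starting at the identity and fixing $D$, such that $E\circ g_t\le E$ and $g_1$ maps a neighborhood $W$ of $C$ into $D$.
\end{Lemma}

\begin{proof}
It is enough to construct the homotopy near $C$, since its time parameter can then be multiplied by a cut-off function. We do this in three steps, shrinking the neighborhood as needed.

For $(\alpha,\beta)$ near $C$ we have $\hat\alpha(n)\ne0$. Let $S(\alpha)$ be the set of $n$ equally spaced points whose uniform measure has $n$-th Fourier coefficient $\hat\alpha(n)/|\hat\alpha(n)|$. Multiply $\alpha$ by a fixed continuous function of the distance to $S(\alpha)$, with values in $[0,1]$, equal to $1$ up to $1/(16n)$ and to $0$ beyond $1/(8n)$. Normalize the result to get $\alpha_1$, and define $\beta_1$ in the same way.

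By (\ref{train}) and continuity, $F_\beta$ and $F_{\beta_1}$ exceed $v+(32n)^{-2}$ wherever mass is removed from $\alpha$. Their integrals with respect to $\alpha$ are below this number. Hence $E(\alpha_1,\beta)\le E(\alpha,\beta)$ and $E(\alpha_1,\beta_1)\le E(\alpha,\beta_1)$. By symmetry $E(\alpha,\beta_1)\le E(\alpha,\beta)$. So $E\le E(\alpha,\beta)$ on the segment to $(\alpha_1,\beta_1)$.

Each of $\alpha_1$ and $\beta_1$ is carried by $n$ arcs of radius $1/(8n)$. Replace the mass in each arc by an atom at its mean, to get $(\alpha_2,\beta_2)\in{\mathcal N}$. No point in an arc of $\alpha_1$ is antipodal to a point in an arc of $\beta_1$. So on the product of two such arcs $d^2$ is the square of an affine function. By Jensen's inequality, $E(\alpha_2,\beta_1)$, $E(\alpha_1,\beta_2)$ and $E(\alpha_2,\beta_2)$ are at most $E(\alpha_1,\beta_1)$. We move linearly to $(\alpha_2,\beta_2)$.

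These two steps are continuous, preserve the diagonal, and fix the points of ${\mathcal N}$ near $C$. In the third step we shrink $w_+$ to zero.
\end{proof}

\begin{Proposition}\label{handle}
For small $\epsilon>0$ let $D_\epsilon=D\cap\{E\ge v-\epsilon\}$ and $A=Q^{v-\epsilon}\cup D_\epsilon$. The inclusion $(A,A\setminus C)\subset(Q^{v+\epsilon},Q^v)$ is a homotopy equivalence of pairs.
\end{Proposition}

\begin{proof}
As $\eta\to0$ the compact sets $\{\Gamma\le3\eta,\ |E-v|\le\eta\}$ shrink to $C$, by Lemma \ref{class}. On them the function $t$ of Lemma \ref{step} is at most $\eta/(2K)$. So we can fix $\eta$ for which $f_1$ maps this set into $W$. Take $\epsilon<\min\{\eta,\eta^2/(8K)\}$ so small that $D_\epsilon$ is a closed disc bundle contained in $\{\Gamma\le2\eta\}$.

Apply the homotopy $f_\sigma$ and then $g_t$. All sublevel sets are preserved, and $D_\epsilon$ is fixed. A point of $Q^{v+\epsilon}$ with $\Gamma\ge3\eta$ or $E<v-\epsilon$ ends in $Q^{v-\epsilon}$. Any other point ends in $D\subset A$. Since $A\setminus C=A\cap Q^v$, the result follows.
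\end{proof}

\begin{Lemma}\label{contr}
$Q^s$ is contractible for $s\ge1/12$.
\end{Lemma}

\begin{proof}
For $s>1/12$ use Corollary \ref{defo} and Lemma \ref{class}. Let $s=1/12$. By (\ref{second}) the \v Cech thickening is $\PP(X)\setminus\{\lambda\}$, which is star-shaped about $\delta_0$.

In the Vietoris--Rips case we contract an arbitrary compact subset, using (\ref{fourier}). First move each measure linearly to its Fej\'er mean of degree $N$. For large $N$ the change in $E$ is uniformly small. We reach densities $1+f$, where $f$ is a trigonometric polynomial of degree at most $N$, with mean zero and $|f|\le N$. Next shrink $f$ to $f/N$, which preserves the sign of $E-1/12$. Then remove the even frequencies linearly. This keeps $|f|\le1$ and does not increase $E$. Now $f$ is nonzero and has only odd frequencies. Both properties, and hence $E<1/12$, persist along the segment from $f$ to $\cos(2\pi(2N+1)x)$.
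\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
Let $s_k=v_k$ in the \v Cech case and $s_k=v_{2k-1}$ in the Vietoris--Rips case. These are the critical values below $1/12$. In both cases the circle at level $s_k$ has index $2k-2$. Let $Z_k=Q^{s_{k+1}}$, so that $Z_0$ is empty. By Corollary \ref{defo}, $Q^s\simeq Z_k$ for $s_k<s\le s_{k+1}$.

In Proposition \ref{handle}, the set $A\cap\{E>v-\epsilon\}$ is open in $A$, and it is an oriented open disc bundle over $C$. By excision and the Thom isomorphism, $H_j(Z_k,Z_{k-1})$ is $\ze$ for $j=2k-2,\,2k-1$ and zero otherwise. Also $Z_1\simeq S^1$, every $Z_k$ with $k\ge1$ is connected, and van Kampen's theorem gives $\pi_1(Z_{k-1})\cong\pi_1(Z_k)$ for $k\ge3$.

The union of the open sets $Z_k$ is contractible, by Lemma \ref{contr}. So for $k\ge2$ the space $Z_k$ is simply connected and $H_j(Z_k)=0$ for $0<j\le2k-2$. From the relative groups, $H_j(Z_k)=0$ for $j\ge2k$, the group $H_{2k-1}(Z_k)$ embeds in $\ze$, and the Euler characteristic of $Z_k$ is zero. Hence $H_{2k-1}(Z_k)\cong\ze$. By the theorems of Hurewicz and Whitehead, $Z_k\simeq S^{2k-1}$. Lemmas \ref{proj} and \ref{contr} complete the proof.
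\end{proof}

\end{document}
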